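\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cm}{\mathfrak{m}}
\newcommand{\cc}[1]{\overline{#1}}
\newcommand{\hm}{\operatorname{hm}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{rema}[thrm]{Remark}

\title[Black-and-white Temperleyan cylinders via Fourier series]{Height fluctuations on black-and-white Temperleyan cylinders via Fourier series}
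\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chelkak and Deiman proved that, on a cylinder whose two Temperleyan boundaries have different colors, the height fluctuations of domino tilings converge to the sum of a Gaussian Free Field and an independent discrete Gaussian multiple of a harmonic measure. We give a shorter, self-contained proof, again with no regularity assumptions on the boundary. A single holomorphic multiplier compensates for the lack of conformal covariance and turns the limit of the coupling function into an explicit Fourier series. Its coefficients are the parameters of independent Bernoulli variables that add up to the discrete Gaussian. The shift of the latter is $1/\pi$ times the mean argument of the derivative of the uniformizing map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

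\subsection{Introduction}
A \emph{dimer cover} of a finite planar bipartite graph is a set of edges that contains each vertex exactly once. On the square grid, dimer covers are the same as domino tilings. Let $\DD$ be a uniformly random dimer cover. Its \emph{height fluctuation} $\hbar$ is the function on faces that vanishes on the outer face and increases by $\1[e\in\DD]-\P[e\in\DD]$ when one crosses an edge $e$ with its black endpoint on the right.

Kenyon~\cite{Ken00,Ken01} showed that in simply connected Temperleyan domains $\hbar$ converges to the Gaussian Free Field (GFF). In a domain with holes the heights of the holes are random too, and they are expected to have a discrete Gaussian limit; see~\cite[Lecture~24]{Gor21} for the prediction and~\cite{ARvP22,BN25,Nic25} for results of this type. Chelkak and Deiman~\cite[Theorem~1.7]{CD26} established such a result for cylinders with one black and one white Temperleyan boundary. In this setup the limit of the coupling function behaves as a function at one boundary and as a differential at the other, so it is not conformally covariant.

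The proof in~\cite{CD26} avoids computing this limit. It shows that the second and third moments of the height of the top boundary determine all correlations, derives a cubic equation for these two moments, and parameterizes the resulting curve by the Weierstrass function. It then builds a model kernel from theta functions and computes its cumulants by an identity that goes back to Fay. Basok~\cite{Bas25} extended this identification to bordered Riemann surfaces, using line bundles on the Schottky double and a variational identity for the compactified free field.

Our starting point is that the limit is in fact easy to compute. After multiplication by one zero-free holomorphic function it can be reflected across both boundaries, and is then determined by its Fourier series in the direction \emph{across} the cylinder. This settles existence and uniqueness for the boundary value problem at once. The Fourier coefficients are numbers $p_r\in(0,1)$, and by orthogonality the limiting cumulants of the height of the top boundary are those of a sum of independent Bernoulli variables with parameters $p_r$. None of the steps listed in the previous paragraph is needed.

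Several ingredients are borrowed. The passage from coupling functions to heights is due to Kenyon~\cite{Ken00}. The discrete boundary conditions, the compactness argument of Section~\ref{sub:coupling} and the use of Beurling and Green's function estimates in Section~\ref{sub:boundary} follow~\cite[Section~2]{CD26}; we prove everything that we use from there. Removing the coefficient of a Riemann--Hilbert problem by a multiplier is classical~\cite{Gak66}, and gauge equivalence of dimer kernels with kernels on the double appears in~\cite{Nic25,Bas25}. The cancellation of poles in cyclic sums is standard; cf.~\cite{BN25,CD26}. Finally, the series~\eqref{eq:S-series} and Lemma~\ref{lem:charge} are known from the work of Borodin~\cite{Bor07} and of Betea and Bouttier~\cite[Sections~2 and~3]{BB19} on the periodic Schur process.

\subsection{Setup and the limit of the coupling functions}\label{sub:setup}
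Let $\delta^{-1}\in2\N$. Split the vertices $\delta(k+il)$ of the square grid on $\C/\Z$ into black classes $B_0,B_1$ and white classes $W_0,W_1$, according to whether $(k,l)$ equals $(0,0)$, $(1,1)$, $(0,1)$ or $(1,0)$ modulo~$2$. Put $\eta_x:=1$ for $x\in B_0\cup W_0$ and $\eta_x:=i$ for $x\in B_1\cup W_1$.

Let $\Omega_\delta$ be a finite connected induced subgraph whose faces are grid squares, called \emph{inner} faces, and two unbounded faces, the \emph{bottom} and the \emph{top} one. It is a \emph{black-and-white Temperleyan cylinder} if its bottom boundary runs along the grid lines through $B_1$ and has corners only in $B_1$, and the same holds for the top boundary with $W_1$ in place of $B_1$. Thus, along the bottom boundary,
\begin{equation}\label{eq:temperley}
\begin{gathered}
\text{each $B_0$ vertex of $\Omega_\delta$ has all four white neighbors in $\Omega_\delta$,}\\
\text{each white vertex of $\Omega_\delta$ has both $B_1$ neighbors in $\Omega_\delta$.}
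\end{gathered}
\end{equation}
We consider uniformly random dimer covers of such graphs, with $\hbar=0$ on the bottom face. As in~\cite{CD26}, the $\Omega_\delta$ converge in the Carath\'eodory sense to a bounded doubly connected domain $\Omega\subset\C/\Z$ that winds around the cylinder. That is, each compact subset of $\Omega$ is eventually covered by inner faces, and each point of $\partial\Omega$ is a limit of points of $\partial\Omega_\delta$.

We lift all domains to $\C$ without changing the notation, and call a function \emph{antiperiodic} if it changes sign under the shift by $1$. For adjacent $b$ and $w$ let
\[
K(b,w):=i\eta_b\eta_w(b-w)\in\{\pm\delta\}.
\]
The alternating product of these weights around an inner face is $-1$. Around the top face, of degree $2k$ say, it is $(-1)^k$ because this boundary does not turn at black vertices. Letting $K$ act on antiperiodic functions supplies the missing sign and makes it a Kasteleyn matrix. Its inverse $K^{-1}(w,b)$, the \emph{coupling function}, is antiperiodic in both variables, and for distinct edges $e_j=(b_jw_j)$ one has (see~\cite{Ken09})
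\begin{equation}\label{eq:det}
\P[e_1,\dots,e_n\in\DD]=\det\big[K(b_j,w_j)K^{-1}(w_j,b_k)\big]_{j,k=1}^n .
\end{equation}

Let $\phi$ be a conformal map of the strip $\{0<\Im z<\pi\}$ onto the lift of $\Omega$ such that $\R$ corresponds to the bottom boundary and $\phi(z+\cm)=\phi(z)+1$; here $\pi/\cm$ is the modulus of $\Omega$. The zero-free $\cm$-periodic functions $(\phi(z+t)-\phi(z))/t$, $0<t\le\cm$, deform $\phi'$ into a constant. Hence $\log\phi'$ is $\cm$-periodic. We fix its branch and define
\begin{equation}\label{eq:mu}
\mu:=\frac1{\pi\cm}\int_0^{\cm}\arg\phi'(x+iy)\,dx,\qquad
p_r:=\frac1{1+e^{\cm(r-\mu)}},\quad r\in\Z+\tfrac12 .
\end{equation}
The integral does not depend on $y\in(0,\pi)$. From now on $r$ always runs over $\Z+\frac12$. For $|\Re z|<\cm$ put
\[
S(z):=\frac1{2\sinh(z/2)}+\sum_r(p_r-\1_{r<0})\,e^{rz}.
\]
Expanding the first term in a geometric series gives
\begin{equation}\label{eq:S-series}
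S(z)=\sum_r\big(p_r-\1_{\Re z<0}\big)\,e^{rz},\qquad 0<|\Re z|<\cm .
\end{equation}
Since $p_re^{r\cm}=e^{\cm\mu}(1-p_r)$, the function $S$ extends meromorphically to $\C$ so that
\begin{equation}\label{eq:S-periods}
S(z+2\pi i)=-S(z),\qquad S(z+\cm)=-e^{\cm\mu}S(z).
\end{equation}
Its poles are simple and form the lattice $\Lambda:=\cm\Z+2\pi i\Z$, the residue at $0$ equals $1$, and $S(\cc z)=\cc{S(z)}$. We write $z^{[+]}:=z$ and $z^{[-]}:=\cc z$.

\begin{thrm}\label{thm:coupling}
There is a zero-free holomorphic function $A$ in the strip such that the following holds. If $w=w_\delta\to\phi(z)$ and $b=b_\delta\to\phi(z')$ are vertices of fixed classes and $z'-z\notin\cm\Z$, then
\begin{equation}\label{eq:coupling}
K^{-1}(w,b)\to\frac1{2\pi i}\sum_{s,s'\in\{\pm\}}s'\,\alpha_w^{[s]}\alpha_b^{[s']}\,S\big(z'^{[s']}-z^{[s]}\big),
\qquad \alpha_w:=\frac{\cc\eta_wA(z)}{\phi'(z)},\quad \alpha_b:=\frac{\cc\eta_b}{A(z')}.
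\end{equation}
\end{thrm}

As the sequences are arbitrary, the convergence is locally uniform away from the diagonal.

\subsection{Convergence of height fluctuations}
Let $G_\Omega$ be the Dirichlet Green's function of $\Omega$, with singularity $-\frac1{2\pi}\log|v-v'|$, and let $\mathrm{GFF}_\Omega$ be the Gaussian field with this covariance. Let $\hm$ be the harmonic measure of the top boundary, so that $\hm(\phi(z))=\pi^{-1}\Im z$. Let $\xi_\mu:=N-\E N$, where $N$ is independent of $\mathrm{GFF}_\Omega$ and
\begin{equation}\label{eq:gauss}
\P[N=k]\ \propto\ e^{-\frac12\cm(k-\mu)^2},\qquad k\in\Z .
\end{equation}

We call faces $v_{1,\delta},\dots,v_{n,\delta}$ of $\Omega_\delta$ \emph{admissible} if
\begin{itemize}
\item each $v_{j,\delta}$ either is the top face for all $\delta$, or is an inner face converging to a point $v_j\in\cc\Omega$;
\item the diameters of paths in $\Omega_\delta$ that join two of the inner ones are bounded away from zero.
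\end{itemize}
The second condition holds whenever the limits are distinct, and it also allows for the two sides of a slit. If $v_{j,\delta}$ is the top face, then $v_j$ denotes any point of the top boundary of $\Omega$.

\begin{thrm}\label{thm:main}
Let $\mu$ be given by~\eqref{eq:mu}. As $\delta\to0$, the following holds.

\noindent\textup{(i)} All moments of the value of $\hbar$ on the top face converge to those of $\xi_\mu$.

\noindent\textup{(ii)} More generally, for all admissible faces,
\[
\E\prod_{j=1}^n\hbar(v_{j,\delta})\ \to\ \E\prod_{j=1}^n\big(\pi^{-1/2}\,\mathrm{GFF}_\Omega(v_j)+\xi_\mu\hm(v_j)\big).
\]
The right-hand side is defined by Wick's rule, with $\mathrm{GFF}_\Omega=0$ on $\partial\Omega$.
\end{thrm}

\begin{rema}
(i) This is~\cite[Theorem~1.7]{CD26}, where the limits are denoted by $M_{n,\Omega}$ and $h_{n,\Omega}$, together with the existence of these limits and the value of $\mu$. That value is left unspecified in~\cite{CD26}. The present cylinder is also among the examples in~\cite[Section~5]{Bas25}, and we make no claim of priority for the determination of~$\mu$.

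\noindent(ii) Our proof relies on the explicit boundary conditions. It does not replace the arguments of~\cite{CD26,Bas25} in setups where these conditions are unknown.
\end{rema}

\subsection*{Organization of the paper}
Section~\ref{sec:discrete} contains the discrete analysis. There we prove Theorem~\ref{thm:coupling}, express the cumulants of height increments in the bulk through $S$, and show that the vicinity of the boundary contributes nothing. In Section~\ref{sec:limit} we evaluate the cumulants and prove Theorem~\ref{thm:main}.

\section{Proof of Theorem~\ref{thm:coupling} and convergence of cumulants}\label{sec:discrete}

Constants $C$ below do not depend on $\delta$. Each class of vertices is a square grid of mesh $2\delta$, on which we let $\Delta u(x):=\sum_\tau(u(x+2\tau)-u(x))$, where $\tau\in\{\pm\delta,\pm i\delta\}$, and write $\nabla u$ for difference quotients. Put $\rho(x):=\min\{1,\delta+\dist(x,\partial\Omega_\delta)\}$. We quote three standard facts~\cite[Theorem~2.5, Corollary~2.9, Proposition~2.11]{CS11}. First, there is a function $a$ on $2\delta\Z^2$ such that
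\begin{equation}\label{eq:potential}
\Delta a=\1_{\{0\}},\qquad a(x)=\tfrac1{2\pi}\log|x|+O(\delta^2/|x|^2)\quad\text{for }x\ne0 .
\end{equation}
Second, let $u$ be harmonic and bounded by $1$ (boundary values included) in the part of $\Omega_\delta$ that can be reached from $x$ by paths of diameter at most $d$. Then $|\nabla u(x)|\le C/\rho(x)$, where $C=C(d)$. Third, if these boundary values vanish, then the weak Beurling estimate holds: for an absolute constant $\beta\in(0,1)$,
\begin{equation}\label{eq:beurling}
|u(x)|\le C\rho(x)^\beta\qquad\text{and hence}\qquad|\nabla u(x)|\le C\rho(x)^{\beta-1}.
\end{equation}

\subsection{Discrete holomorphic functions near the boundary}
Let $F$ and $G$ be real antiperiodic functions on the black and on the white vertices of $\Omega_\delta$, extended by zero. We say that $F$ is \emph{holomorphic} at $w$ if $(FK)(w)=0$, and that $G$ is holomorphic at $b$ if $(KG)(b)=0$. A \emph{belt} is a set $\Gamma=\phi(\{y_1\le\Im z\le y_2\})$ with $0<y_1<y_2<\pi$, and $\|\cdot\|_\Gamma$ denotes the maximum norm on it.

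Rotating by $\pi$ and swapping the colors exchanges the two boundaries and transposes $K$. So each statement about the bottom has a \emph{mirror image} at the top.

\begin{lmma}\label{lem:collar}
\textup{(i)} Let $F$ be holomorphic in and below a belt $\Gamma$. Then, below $\Gamma$, the function $F|_{B_0}$ is harmonic with zero boundary values, and $|F|\le\|F\|_\Gamma$.

\noindent\textup{(ii)} Let $G$ be holomorphic in and below $\Gamma$. Then there is an antiperiodic harmonic function $g$ on the $B_0$ vertices of this region, with zero boundary values, such that
\begin{equation}\label{eq:g}
g(x+2\tau)-g(x)=-K(x,x+\tau)\,G(x+\tau).
\end{equation}
Below $\Gamma$ one has $|g|\le C\|G\|_\Gamma\,\rho^\beta$ and $|G|\le C\|G\|_\Gamma\,\rho^{\beta-1}$.
\end{lmma}

\begin{proof}
(i) If $w\pm\tau\in B_0$, holomorphicity at $w$ is the Cauchy--Riemann equation
\begin{equation}\label{eq:CR}
F(w+\tau)-F(w-\tau)=F(w+i\tau)-F(w-i\tau).
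\end{equation}
Sum it over the white neighbors $w\in\Omega_\delta$ of a black vertex $x$. For $x\in B_0$ all four are present by~\eqref{eq:temperley}, and we get $\Delta F(x)=0$. For $x\in B_1$ the left-hand sides still telescope, because a missing white vertex has both $B_0$ neighbors missing. So $F(x)$ is the average of $F$ over the $B_1$ vertices joined to $x$ through white vertices of $\Omega_\delta$. The maximum principle therefore applies on both classes.

(ii) Define $g$ on faces by letting it increase by $\1_{B_1}(b)K(b,w)G(w)$ across each edge $(bw)$ crossed with $b$ on the right. The increments sum to zero around a white vertex, whose two $B_1$ neighbors have opposite weights, and to $\pm(KG)(b)=0$ around $b\in B_1$. So $g$ is well defined up to a constant. The sum $g(\cdot+1)+g$ is constant, and we normalize it to be $0$. Then $g$ vanishes on the bottom face, which is invariant under the shift.

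The four faces around a vertex $x\in B_0$ carry the same value, which we call $g(x)$. For $w=x+\tau$ we have $K(w-i\tau,w)=-K(x,w)$. This gives~\eqref{eq:g}, and hence $\Delta g=-KG=0$. For $x\in\Gamma$, the difference $2g(x)=g(x)-g(x+1)$ is a sum of $O(\delta^{-1})$ increments, so $\|g\|_\Gamma\le C\|G\|_\Gamma$. The maximum principle and~\eqref{eq:beurling} finish the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coupling}}\label{sub:coupling}
We begin with the multiplier.

\begin{lmma}\label{lem:gauge}
There is a zero-free holomorphic function $A$ in the strip such that $A$ extends analytically across $\R$ and is real there, $A/\phi'$ extends analytically across $\R+\pi i$ and is real there, and $A(z+\cm)=e^{\cm\mu}A(z)$.
\end{lmma}

\begin{proof}
Split the Fourier series of $\log\phi'$ as $c+L_++L_-$, where $L_\pm$ collects the modes $e^{2\pi ikz/\cm}$ with $\pm k>0$. Then $\Im c=\pi\mu$, the function $L_+$ is holomorphic for $\Im z>0$, and $L_-$ is holomorphic for $\Im z<\pi$. Solving a Dirichlet problem, we find a holomorphic function $H$ in the strip whose imaginary part is $\cm$-periodic, equals $-\Im L_-$ on $\R$, and equals $\Im(c+L_+)$ on $\R+\pi i$. The mean of $\Im H(x+iy)$ over $x$ is linear in $y$, so it equals $\mu y$. By the Cauchy--Riemann equations, $H(z+\cm)-H(z)=\cm\mu$. Now $A:=\exp(H+L_-)$ and $A/\phi'=\exp(H-c-L_+)$ have the required properties by Schwarz reflection.
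\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
On the whole grid $\delta\Z^2$ we have $K^{\mathsf T}K=-\delta^2\Delta$. Hence the function $F_0(b):=-\delta^{-2}\sum_{w'}a(w-w')K(b,w')$, where $w'$ runs over the class of $w$, satisfies $F_0K=\1_{\{w\}}$. By~\eqref{eq:potential}, away from $w$,
\[
F_0(b)=\Re\frac{\cc\eta_b\,\cc\eta_w}{\pi i\,(b-w)}+O(\delta).
\]

Let $F:=K^{-1}(w,\cdot)$. Fix one belt below $\phi(z)$, one above it, and a small closed annulus around $\phi(z)$ between them. Let $M-1$ be the maximum of $|F|$ on these three sets. The function $F/M$ is bounded between them by the maximum principle. It is locally bounded beyond the belts by Lemma~\ref{lem:collar}(i) and the mirror image of Lemma~\ref{lem:collar}(ii). In the disk enclosed by the annulus, $(F-F_0)/M$ is holomorphic and thus bounded.

By the gradient estimate, the Arzel\`a--Ascoli theorem and~\eqref{eq:CR}, each subsequence has a further one along which $1/M\to t\in[0,1]$ and $F(b)/M\to\Re[\cc\eta_bf]$ locally uniformly. Here $f$ is antiperiodic and holomorphic in $\Omega$, except for a simple pole with residue $t\,\cc\eta_w/(\pi i)$ at $\phi(z)$ and its translates. By~\eqref{eq:beurling}, $\Re f\to0$ at the bottom boundary. At the top, the mirror image of~\eqref{eq:g} for $F/M$ has increments $\pm\Im(\tau f)+o(\delta)$. So the imaginary part of a primitive of $f$ tends to $0$ at the top boundary.

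By Schwarz reflection, $f\circ\phi$ extends across $\R$ and is imaginary there, while $(f\circ\phi)\phi'$ extends across $\R+\pi i$ and is real there. Therefore
\[
u:=A\cdot(f\circ\phi)
\]
is imaginary on $\R$ and real on $\R+\pi i$. Repeated reflections extend $u$ to a meromorphic function on $\C$ that satisfies~\eqref{eq:S-periods}. Modulo $\Lambda$ its only poles are $z$ and $\cc z$, with residues $t\alpha_w/(\pi i)$ and $t\,\cc\alpha_w/(\pi i)$. It follows that
\[
u(z')=\frac t{\pi i}\big(\alpha_wS(z'-z)+\cc\alpha_wS(z'-\cc z)\big).
\]
Indeed, the difference of the two sides is entire and satisfies~\eqref{eq:S-periods}. So it equals $\sum_ru_re^{rz'}$ with $(e^{r\cm}+e^{\cm\mu})u_r=0$, and thus vanishes.

If $t=0$, then $f=0$, which is impossible since the maximum of $|F|/M$ on our three sets tends to $1-t$. Hence $t>0$ and $F(b)\to\Re[\alpha_bu(z')]/t$. This is~\eqref{eq:coupling}, whatever the subsequence.
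\end{proof}

\subsection{Height increments in the bulk}
Let $\kappa$ denote the joint cumulant, and let $C_n$ be the set of $n$-cycles on $\{1,\dots,n\}$. Suppose that random variables $Y_1,\dots,Y_n$ satisfy $\E\prod_{j\in J}Y_j=\det[P_{jk}]_{j,k\in J}$ for all $J$. Decomposing permutations into cycles and comparing with the expression of moments through cumulants, we get
\begin{equation}\label{eq:cycles}
\kappa(Y_1,\dots,Y_n)=(-1)^{n-1}\sum_{\sigma\in C_n}\prod_{j=1}^nP_{j\sigma(j)} .
\end{equation}
Write $\hbar[\gamma]$ for the increment of $\hbar$ along a dual path $\gamma$. For $n\ge2$ paths with no common edges, \eqref{eq:det} and~\eqref{eq:cycles} give
\begin{equation}\label{eq:cum}
\kappa(\hbar[\gamma_1],\dots,\hbar[\gamma_n])=(-1)^{n-1}\sum_{\sigma\in C_n}\ \sum_{(b_1w_1),\dots,(b_nw_n)}\ \prod_{j=1}^n\pm K(b_j,w_j)K^{-1}(w_j,b_{\sigma(j)}).
\end{equation}
Here $(b_jw_j)$ runs over the edges crossed by a fixed lift of $\gamma_j$, and the sign is $+$ if $b_j$ is on the right.

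A \emph{bulk path} is a dual path with a bounded number of straight pieces that approximates a fixed path in $\Omega$ made of horizontal and vertical segments. Put
\[
R_n(z_1,\dots,z_n):=(-1)^{n-1}\sum_{\sigma\in C_n}\prod_{j=1}^nS(z_{\sigma(j)}-z_j).
\]

\begin{prop}\label{prop:bulk}
For $n\ge2$ bulk paths with disjoint limits,
\begin{equation}\label{eq:bulk}
\kappa(\hbar[\gamma_1],\dots,\hbar[\gamma_n])\ \to\ \int\!\cdots\!\int\sum_{s\in\{\pm\}^n}R_n\big(z_1^{[s_1]},\dots,z_n^{[s_n]}\big)\prod_{j=1}^n\frac{s_j\,dz_j^{[s_j]}}{2\pi i},
\end{equation}
where $\phi(z_j)$ runs over the limit of $\gamma_j$.
\end{prop}

\begin{proof}
Substitute~\eqref{eq:coupling} into~\eqref{eq:cum}. A step $d\zeta=\phi'(z)\,dz$ of a dual path across $(bw)$ has the real weight $\pm K(b,w)=\eta_b\eta_w\,d\zeta$. The two coupling functions that involve $w$ and $b$ multiply this weight by $\alpha_w^{[s]}\alpha_b^{[s']}$ and by $s'/(2\pi i)$. If $s=s'$, then $A$ cancels and $\eta_b\eta_w\,d\zeta\cdot\alpha_w^{[s]}\alpha_b^{[s]}=dz^{[s]}$. If $s\ne s'$, this product is $\eta_b^2\,d\zeta^{[s]}$ times a continuous function. The sign $\eta_b^2$ alternates along a straight dual path, so such terms vanish in the limit. The remaining ones are Riemann sums for~\eqref{eq:bulk}.
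\end{proof}

\subsection{Height increments near the boundary}\label{sub:boundary}
The next proposition is the only place where rough boundaries need attention. If $b\in B_1$ lies deep in a narrow inlet of the bottom boundary, then $K^{-1}(\cdot,b)$ is a unit flow that has to leave through this inlet, so it can be as large as $1/\rho$. For this reason we estimate its flux across a path, which is an increment of $g$, as a whole.

\begin{prop}\label{prop:boundary}
Let $n\ge2$, let $v_{1,\delta},\dots,v_{n,\delta}$ be admissible, and let $v_{1,\delta}$ be an inner face that tends to the bottom (resp., top) boundary of $\Omega$. Then replacing $v_{1,\delta}$ by the bottom (resp., top) face changes $\kappa(\hbar(v_{1,\delta}),\dots,\hbar(v_{n,\delta}))$ by $o(1)$.
\end{prop}

\begin{proof}
The \emph{segment} of an inner face is a dual path that leads to it from the bottom or top face, following within $O(\delta)$ the straight line from the nearest boundary point. On its $k$th edge $\rho$ is comparable to $k\delta$. A segment is \emph{short} if its face is one of the $v_{j,\delta}$ tending to $\partial\Omega$, and \emph{long} if its face approximates a fixed point of $\Omega$.

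The change of $\hbar(v_{1,\delta})$ is, up to sign, the increment along a short segment. Every other $\hbar(v_{j,\delta})$ is a signed sum of increments along at most three segments and one bulk path. We place the long segments very close to distinct points of $\partial\Omega\smallsetminus\{v_1,\dots,v_n\}$, and keep pieces with different $j$ apart. By multilinearity and mirror symmetry, it suffices to show that~\eqref{eq:cum} tends to $0$ when each $\gamma_j$ is a single piece and $\gamma_1$ is a short bottom segment.

Let $U_j$ be the set of vertices that can be reached from $\gamma_j$ by a path in $\Omega_\delta$ of diameter at most $d$. Fix $d>0$ so small that these sets would be disjoint even with $2d$ in place of $d$. We can assume that some belt $\Gamma$ lies a positive distance above the $U_j$ of all bottom segments and below those of all top segments.

\smallskip
\noindent\emph{Step 1: separating the flux.} For each $j$ we write
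\[
\sum_{(bw)\text{ crossed by }\gamma_j}\pm F(b)K(b,w)G(w)=\sum_{q\in Q_j}\lambda_q\,x_q(F)\,y_q(G)
\]
with weights $\lambda_q>0$ and linear functionals $x_q,y_q$. For a bulk path, $q=(bw)$ runs over the crossed edges, $\lambda_q:=\delta$, $x_q(F):=F(b)$ and $y_q(G):=\pm G(w)$. For a bottom segment, let $b_j^*\in B_1$ be the black endpoint of the first crossed edge, which lies on the boundary. We use the crossed edges $q=(bw)$, with $\rho=\rho(w)$, and one more index $*$:
\begin{align*}
\lambda_q&:=\delta\rho^{\beta-1}, & x_q(F)&:=\rho^{-\beta}\big(F(b)-\1_{B_1}(b)F(b_j^*)\big), & y_q(G)&:=\pm\rho\,G(w),\\
\lambda_*&:=1, & x_*(F)&:=F(b_j^*), & y_*(G)&:=\textstyle\sum_{(bw)}\pm\1_{B_1}(b)K(b,w)G(w).
\end{align*}
For a top segment we take the mirror image. Note that $y_*(G)$ is the increment along $\gamma_j$ of the function $g$ from the proof of Lemma~\ref{lem:collar}. Also, $\sum_{q\ne*}\lambda_q\le C\varepsilon_j^\beta$, where $\varepsilon_j$ is the length of the segment. If $F$ is holomorphic in $U_j$ and $\gamma_j$ is a bottom segment, then for all $q\in Q_j$
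\begin{equation}\label{eq:x-bound}
|x_q(F)|\le C\max\{|F(b)|:\ b\in U_j\cap B_0\ \text{ or }\ b=b_j^*\}.
\end{equation}
Indeed, for edges with $b\in B_0$ this is~\eqref{eq:beurling}. For edges with $b\in B_1$, sum the increments of $F|_{B_1}$ along $\gamma_j$ from $b_j^*$ to $b$, bounding them by~\eqref{eq:CR} and~\eqref{eq:beurling}.

For $q\in Q_j$ and $q'\in Q_k$ with $j\ne k$, let $T_{jk}(q,q')$ be the result of applying $y_q$ to the first and $x_{q'}$ to the second variable of $K^{-1}$. The contribution of a cycle $\sigma$ to~\eqref{eq:cum} equals
\[
(-1)^{n-1}\sum_{q_1\in Q_1,\dots,q_n\in Q_n}\ \prod_{j=1}^n\lambda_{q_j}T_{j\sigma(j)}(q_j,q_{\sigma(j)}).
\]
We shall prove that
\begin{enumerate}
\item[(a)] all $T_{jk}$ are bounded;
\item[(b)] for some short bottom segment $\gamma_j$, one has $|T_{jk}(*,\cdot)|\le C\varepsilon_j^\beta$ for all $k\ne j$.
\end{enumerate}
Then the terms with $q_j=*$ and those with $q_j\ne*$ both sum to $O(\varepsilon_j^\beta)=o(1)$, as required.

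\smallskip
\noindent\emph{Step 2: $\gamma_j$ and $\gamma_k$ are not segments at the same boundary.} Put $\omega:=\rho^{\beta-1}$ on white vertices below $\Gamma$ and on black vertices above $\Gamma$, and $\omega:=1$ elsewhere. For $w$ and $b$ at a distance bounded away from zero, consider the estimate
\begin{equation}\label{eq:pointwise}
|K^{-1}(w,b)|\le C\omega(w)\omega(b).
\end{equation}
By Theorem~\ref{thm:coupling}, it holds if both vertices stay in a compact subset of $\Omega$. By Lemma~\ref{lem:collar} and its mirror image, used with belts close to $\partial\Omega$, it holds if one of them does. A second application, with the belt $\Gamma$, extends it to vertices on opposite sides of $\Gamma$. So~\eqref{eq:pointwise} holds on $U_j\times U_k$. On a bottom segment, $|G|\le\omega$ implies $|y_q(G)|\le1$ for $q\ne*$ and $|y_*(G)|\le C\varepsilon_j^\beta$. Together with~\eqref{eq:x-bound} and the mirror images of these bounds, this gives the estimates in (a) and (b) for such pairs.

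\smallskip
\noindent\emph{Step 3: $\gamma_j$ and $\gamma_k$ are segments at the same boundary}, say the bottom one. The function $b\mapsto y_q(K^{-1}(\cdot,b))$ is holomorphic in $U_k$. So by~\eqref{eq:x-bound} it is enough to estimate $y_q(G)$ for $G=K^{-1}(\cdot,b)$, where $b\in U_k\cap B_0$ or $b=b_k^*$. By~\eqref{eq:pointwise}, $\|G\|_\Gamma\le C$. We claim that the construction in Lemma~\ref{lem:collar}(ii) yields a function $g$ that is harmonic and bounded in $U_j$. By the gradient estimate, this implies (a).

Let $b=b_k^*$. Divide the lifted bottom face into parts by a curve from $-i\infty$ to $b$ and by its translates. Then no consistency condition arises at $b$, and we again obtain an antiperiodic harmonic function $g$ with $\|g\|_\Gamma\le C$. Its values on two consecutive parts are opposite and differ by $(KG)(b)=1$, so they equal $\pm\frac12$. The maximum principle gives $|g|\le C$.

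Let $b\in B_0$. The construction is unchanged, except that now $\Delta g(b)=-1$. Thus $\Delta|g|\ge-\1_{\{b\}}$ on the cylinder. Take a smooth cutoff $\chi$ that equals $1$ near $0$ and is supported in $\{|x|<\frac14\}$. By~\eqref{eq:potential}, for a large constant $C'$, the function
\[
|g(x)|+\chi(x-b)\,a(x-b)+C'\max\{0,1+\Im(x-b)\}^2
\]
is subharmonic below $\Gamma$. It is bounded above on $\Gamma$ and on the boundary, and hence in between. Therefore $|g(x)|\le C$ for $|x-b|\ge d/4$. The maximum principle extends this bound to the components of $\Omega_\delta\cap\{|x-b|<d/4\}$ that do not contain $b$, and so to all of $U_j$.

\smallskip
\noindent\emph{Step 4: the choice of $j$ in \textup{(b)}.} Among the short bottom segments, take $\gamma_j$ for which $U_j$ is farthest from $\Gamma$ in the graph distance of $\Omega_\delta$. For any other bottom segment $\gamma_k$, the vertex $b_k^*$ is then joined to $\Gamma$ by a simple path that avoids $U_j$. If $\gamma_k$ is short, move inside $U_k$ and then follow a shortest path from $U_k$ to $\Gamma$. If $\gamma_k$ is long, follow it and then a fixed path in $\Omega$, which misses $U_j$ provided that $d$ was chosen small enough.

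Extend the dividing curves of Step~3 up to $\Gamma$ by this path and its translates. The lift of $U_j$ is connected, so it lies between two consecutive curves and touches only one part of the bottom face. Hence, in both cases of Step~3, the boundary values of $g$ near $U_j$ are constant. By~\eqref{eq:beurling}, $|y_*(G)|\le C\varepsilon_j^\beta$, which completes the proof of (b).
\end{proof}

\section{Identification of the limit}\label{sec:limit}

\subsection{The discrete Gaussian as a sum of Bernoulli variables}
Let $\nu_r$ be independent Bernoulli variables with $\P[\nu_r=1]=p_r$. The next lemma is a probabilistic form of the Jacobi triple product identity; see~\cite[Corollary~2.6]{Bor07} and~\cite[Section~2]{BB19}.

\begin{lmma}\label{lem:charge}
The variable $N:=\sum_r(\nu_r-\1_{r<0})$ has the law~\eqref{eq:gauss}.
\end{lmma}

\begin{proof}
Almost surely the sum has finitely many nonzero terms. The probability of such a configuration is proportional to $e^{-\cm E}$, where $E:=\sum_r(r-\mu)(\nu_r-\1_{r<0})$. The shift $(\nu_r)\mapsto(\nu_{r-1})$ is a bijection from $\{N=k\}$ onto $\{N=k+1\}$. It increases $E$ by $k+\frac12-\mu=\frac12(k+1-\mu)^2-\frac12(k-\mu)^2$.
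\end{proof}

The series $\sum_r\log\E e^{t(\nu_r-\1_{r<0})}$ converges uniformly for small complex $t$. So for $n\ge2$ the $n$th cumulant $\kappa_n$ of $\xi_\mu$ is the sum of the $n$th cumulants of the $\nu_r$.

\subsection{Evaluation of the cyclic sums}

\begin{lmma}\label{lem:R}
For $n\ge3$ the function $R_n$ is identically equal to $\kappa_n$, while
\begin{equation}\label{eq:R2}
R_2(z_1,z_2)=\kappa_2+\sum_{k\in\Z}\frac1{4\sinh^2\frac12(z_2-z_1+k\cm)} .
\end{equation}
\end{lmma}

\begin{proof}
We first show that, for every $n\ge2$, the mean of $R_n$ over $\Im z_1,\dots,\Im z_n\in[0,2\pi]$ equals $\kappa_n$ if $0<\Re z_1<\dots<\Re z_n<\cm$. Insert~\eqref{eq:S-series}. By orthogonality, only products in which all $n$ factors have the same index $r$ contribute, so the mean is
\[
\sum_r\ (-1)^{n-1}\sum_{\sigma\in C_n}\prod_{j=1}^n\big(p_r-\1_{\sigma(j)<j}\big).
\]
Every nonempty principal minor of the matrix $[p_r-\1_{k<j}]_{j,k=1}^n$ equals $p_r$, as one sees by subtracting its first row from the others. Thus~\eqref{eq:cycles} applies with $Y_1=\dots=Y_n=\nu_r$, and the $r$th term is the $n$th cumulant of $\nu_r$. The sum is therefore $\kappa_n$.

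By~\eqref{eq:S-periods}, $R_n$ is $\Lambda$-periodic in each variable. Let $n\ge3$, and fix $z_2,\dots,z_n$ distinct modulo $\Lambda$. A cycle has a pole at $z_1=z_k$ only if $1$ and $k$ are adjacent in it, and this pole is simple. Interchanging $1$ and $k$ in the cycle reverses the residue. So $R_n$ has no poles in $z_1$ and does not depend on $z_1$. Being symmetric, it is constant.

For $n=2$ put $z=z_2-z_1$. Both $R_2=-S(z)S(-z)$ and the series in~\eqref{eq:R2} are even and $\Lambda$-periodic, have poles only on $\Lambda$, and equal $z^{-2}+O(1)$ near $0$. So they differ by a constant. For $0<\Re z<\cm$, each term of the series is a power series in $e^z$ or $e^{-z}$ without constant term, and has mean zero. Hence this constant is $\kappa_2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Item (i) is the case of (ii) in which every face is the top one. Both fields in (ii) are centered, and moments are polynomials in cumulants. So we have to prove that, for $n\ge2$ admissible faces,
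\begin{equation}\label{eq:goal}
\kappa(\hbar(v_{1,\delta}),\dots,\hbar(v_{n,\delta}))\ \to\ c_n(v_1,\dots,v_n):=\1_{n=2}\,\pi^{-1}G_\Omega(v_1,v_2)+\kappa_n\prod_{j=1}^n\hm(v_j),
\end{equation}
where $G_\Omega:=0$ if one of its arguments lies on $\partial\Omega$.

We have $d(\hm\circ\phi)=(dz-d\cc z)/(2\pi i)$. Summing the Green's function of the strip over translates gives
\[
G_\Omega(\phi(z_1),\phi(z_2))=\frac1{2\pi}\sum_{k\in\Z}\log\left|\frac{\sinh\frac12(z_2-\cc z_1+k\cm)}{\sinh\frac12(z_2-z_1+k\cm)}\right| .
\]
Since $\partial_{z_1}\partial_{z_2}\log\sinh\frac12(z_2-z_1)=\big(4\sinh^2\frac12(z_2-z_1)\big)^{-1}$, Lemma~\ref{lem:R} says that the form integrated in~\eqref{eq:bulk} is $d_{z_1}\cdots d_{z_n}\,c_n(\phi(z_1),\dots,\phi(z_n))$. Any $2n$ distinct points $u_j^\pm\in\Omega$ can be joined in pairs by disjoint paths. So for faces $u^\pm_{j,\delta}\to u_j^\pm$, Proposition~\ref{prop:bulk} yields
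\begin{equation}\label{eq:increments}
\sum_{s\in\{\pm\}^n}s_1\cdots s_n\Big(\kappa\big(\hbar(u_{1,\delta}^{s_1}),\dots,\hbar(u_{n,\delta}^{s_n})\big)-c_n\big(u_1^{s_1},\dots,u_n^{s_n}\big)\Big)\ \to\ 0 .
\end{equation}

If some $v_j$ lies on the bottom boundary, then $c_n=0$ and~\eqref{eq:goal} follows from Proposition~\ref{prop:boundary}. Otherwise, by the same proposition, we may assume that each $v_{j,\delta}$ is the top face or converges to a point of $\Omega$. In the latter case take $u^+_{j,\delta}:=v_{j,\delta}$. Let the other points $u_j^+$ tend to distinct points of the top boundary, and let all $u_j^-$ tend to distinct points of the bottom boundary. By a diagonal argument, \eqref{eq:increments} remains true if they do so slowly enough as $\delta\to0$.

In each term of~\eqref{eq:increments} with some $s_j=-$, the cumulant tends to $0$ by Proposition~\ref{prop:boundary}, and so does $c_n$. In the only remaining term, $c_n(u_1^+,\dots,u_n^+)\to c_n(v_1,\dots,v_n)$, and Proposition~\ref{prop:boundary} allows us to replace the faces $u^+_{j,\delta}$ by $v_{j,\delta}$ one at a time. This proves~\eqref{eq:goal}. \qed

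\begin{thebibliography}{ARvP22}

\bibitem[ARvP22]{ARvP22}
Andrew Ahn, Marianna Russkikh, and Roger Van Peski.
Lozenge tilings and the Gaussian free field on a cylinder.
{\em Comm. Math. Phys.}, 396(3):1221--1275, 2022.

\bibitem[Bas25]{Bas25}
Mikhail Basok.
Kenyon's identities for the height function and compactified free field in the dimer model.
arXiv:2511.03804, 2025.

\bibitem[BB19]{BB19}
Dan Betea and J\'er\'emie Bouttier.
The periodic Schur process and free fermions at finite temperature.
{\em Math. Phys. Anal. Geom.}, 22, 2019. arXiv:1807.09022.

\bibitem[BN25]{BN25}
Tomas Berggren and Matthew Nicoletti.
Gaussian free field and discrete Gaussians in periodic dimer models.
arXiv:2502.07241, 2025.

\bibitem[Bor07]{Bor07}
Alexei Borodin.
Periodic Schur process and cylindric partitions.
{\em Duke Math. J.}, 140(3):391--468, 2007.

\bibitem[CD26]{CD26}
Dmitry Chelkak and Zachary Deiman.
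Domino tilings of black-and-white Temperleyan cylinders.
arXiv:2601.13332, 2026.

\bibitem[CS11]{CS11}
Dmitry Chelkak and Stanislav Smirnov.
Discrete complex analysis on isoradial graphs.
{\em Adv. Math.}, 228(3):1590--1630, 2011.

\bibitem[Gak66]{Gak66}
F.~D. Gakhov.
{\em Boundary value problems}.
Pergamon Press, Oxford, 1966.

\bibitem[Gor21]{Gor21}
Vadim Gorin.
{\em Lectures on random lozenge tilings}.
Cambridge University Press, Cambridge, 2021.

\bibitem[Ken00]{Ken00}
Richard Kenyon.
Conformal invariance of domino tiling.
{\em Ann. Probab.}, 28(2):759--795, 2000.

\bibitem[Ken01]{Ken01}
Richard Kenyon.
Dominos and the Gaussian free field.
{\em Ann. Probab.}, 29(3):1128--1137, 2001.

\bibitem[Ken09]{Ken09}
Richard Kenyon.
Lectures on dimers.
In {\em Statistical mechanics}, volume~16 of {\em IAS/Park City Math. Ser.}, pages 191--230. Amer. Math. Soc., Providence, RI, 2009.

\bibitem[Nic25]{Nic25}
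Matthew Nicoletti.
Temperleyan domino tilings with holes.
arXiv:2503.12082, 2025.

\end{thebibliography}
\end{document}
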